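\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\li}{\mathsf i}
\newcommand{\lj}{\mathsf j}
\newcommand{\pr}{\mathop{{\prod}'}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Twisted traces and nonlocal integrals of motion]{Twisted traces on quantum toroidal algebras and commutativity of nonlocal integrals of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

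\begin{abstract}
In this paper we attach to every affine Cartan matrix other than $A_1^{(1)}$ an algebra $\B$ of quasi-periodic functions with wheel conditions, and we determine its structure. We first construct explicit elements of $\B$ and represent $\B$ by contour integrals of screening currents of deformed $W$-algebras. Second, using normal ordered products, we identify $\B$ with the algebra of twisted traces on one half of the quantum toroidal algebra. Third, we prove that for generic parameters $\B$ is a commutative polynomial algebra. In type $X_\ell^{(1)}$ it has $\ell+1$ generators in each degree. In particular, the nonlocal integrals of motion of types $E_6$, $E_7$, $E_8$ commute, as conjectured by Jimbo and Kojima. We also obtain commuting nonlocal integrals in all non-simply-laced and twisted types.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\g$ is an affine Kac-Moody algebra of type $X_N^{(r)}\ne A_1^{(1)}$, and $\delta$ is its null root.

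\subsection{Nonlocal integrals of motion}
Quantum KdV theory has an infinite family of nonlocal integrals of motion, which come from the trace of a monodromy matrix \cite{BLZ}. In type $A$, Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW} found their analogues for the deformed $W$-algebras of \cite{FR}. These analogues are contour integrals of products of screening currents against ratios of theta functions. Their commutativity amounts to an identity of theta functions, proved in \cite{FKSW,KS}. Feigin, Jimbo and Mukhin \cite{FJM} later interpreted them as transfer matrices of quantum toroidal $\mathfrak{gl}_n$. Jimbo and Kojima \cite{JK} wrote down the integrals for all simply-laced types. They proved commutativity in types $A$ and $D$ by direct calculation, and conjectured it for $E_6$, $E_7$ and $E_8$.

The theta identity says that certain elements commute in an elliptic shuffle algebra in the sense of Feigin and Odesskii \cite{FO}. One may therefore ask for the whole commutative algebra that contains them. It was described for the quiver with one vertex in \cite{FHHSY}, and its trigonometric version in type $A$ was described by Feigin and Tsymbaliuk \cite{FT}. We know of no such description in any other type.

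We answer both questions, by an argument that does not depend on the type. Let $\B=\bigoplus_n\B_n$ be the algebra of all quasi-periodic shuffle elements of weights $n\delta$ that satisfy the wheel conditions. Theorem \ref{thm:main} states that, for generic parameters, $\B$ is a commutative polynomial algebra with
\begin{equation}\label{eq:en}
e_n=\begin{cases}\dim\g_{n\delta}+1&\text{if } r\mid n,\\ \dim\g_{n\delta}&\text{otherwise}\end{cases}
\end{equation}
generators in degree $n$. The conjecture of Jimbo and Kojima follows (Corollary \ref{cor:JK}). The theorem also produces further integrals. For example, in type $E_8^{(1)}$ the algebra $\B$ has nine generators in each degree, while the theta function formula gives one integral in each degree. In the non-simply-laced and twisted types we give explicit commuting integrals, built from an unfolding of the Dynkin diagram.

\subsection{Twisted traces and normal ordered products}
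Our starting point is an idea of Chen, Jing, Kong and Tan \cite{CJKT}. On restricted modules of a quantum affinization, they replace the affine quantum Serre relations by the vanishing of a normal ordered product of currents along a $q$-string. They use this to handle the Drinfeld coproduct. For correlation functions in the untwisted case, the criterion goes back to Enriquez \cite{E} and to Ding and Jing \cite{DJ}.

We apply the criterion to traces instead of modules. Let $U$ be the Drinfeld positive half of the quantum affinization of $\g$. A twisted trace on $U$ is, order by order in the twisting parameter, a restricted linear form. Its value on a normal ordered product is essentially a theta function, and the Serre relations become the wheel conditions. In this way $\B$ becomes the space of all twisted traces on $U$. We show that such traces correspond exactly to linear forms on a small bialgebra $H\subset U$. The classical limit of $U$, computed in \cite{MRY,CJKT}, bounds the size of $H$. We then find enough primitive elements to attain this bound. Hence $H$ is cocommutative, and $\B$ is commutative.

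Several other ingredients come from earlier work. Traces were used in type $A$ in \cite{FT,FJM}. We quote Negu\c t's shuffle realization of $U$ \cite{N2,N3}. Lemma \ref{lem:HN} adapts his slope factorization \cite{N1}, and our use of primitive elements and the Hopf pairing follows Sevenhant and Van den Bergh \cite{SV}. We do not treat the local integrals of motion or the spectrum.

Section \ref{sec:B} defines $\B$, states the main theorem and constructs explicit elements. Section \ref{sec:IM} deduces the commutativity of the integrals of motion. Section \ref{sec:U} collects the facts about $U$ that we need, and Section \ref{sec:H} determines $H$. The main theorem is proved in Section \ref{sec:proof}.

We write $(x)_\infty=\prod_{k\ge0}(1-p^kx)$ and $\theta(x)=(x)_\infty(p/x)_\infty$. Thus $\theta(p/x)=\theta(x)$ and $\theta(px)=-x^{-1}\theta(x)$.

\section{Elliptic shuffle algebras}\label{sec:B}
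In this section we define the algebra $\B$ and exhibit a family of its elements.

\subsection{The algebra $\B$}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, with simple roots $\alpha_i$, root lattice $Q$, labels $a_i$ and dual labels $a_i^\vee$. Choose coprime positive integers $d_i$ such that $b_{ij}=d_ia_{ij}$ is symmetric. Put $(\alpha_i,\alpha_j)=b_{ij}$, $q_i=q^{d_i}$ and $D=\max d_i$. Write $i\sim j$ if $a_{ij}<0$. By the tables of \cite{K}, the $d_i$ are totally ordered by divisibility, and
\begin{equation}\label{eq:tables}
b_{ij}=-\max(d_i,d_j)\quad\text{for } i\sim j,\qquad a_i^\vee D=r\,a_id_i .
\end{equation}

We use families of variables $z_s$, each with a color $i_s\in I$. The \emph{weight} of a family is $\sum_s\alpha_{i_s}$. A function is \emph{symmetric} if it is invariant under color-preserving permutations. We put $b_{st}=b_{i_si_t}$. For an ordered family, $\pr$ denotes the product over the pairs $s<t$ with $b_{st}\ne0$.

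Let $i\sim j$ and $m=1-a_{ij}$. A \emph{wheel} is a specialization
\[
z_{s_k}=q_i^{m+1-2k}z_{s_0}\qquad(1\le k\le m),
\]
where $s_0$ has color $j$ and $s_1,\dots,s_m$ are distinct and have color $i$. On a wheel,
\begin{equation}\label{eq:cycle}
z_{s_k}=q^{b_{s_ks_{k+1}}}z_{s_{k+1}}\qquad\text{for all } k\in\Z/(m+1)\Z .
\end{equation}
For $\mu\in(\C^\times)^I$ and $\beta=\sum n_i\alpha_i$ write $\mu^\beta=\prod\mu_i^{n_i}$. Let
\[
\mathsf P=\{(p,\mu)\mid 0<|p|<1,\ \mu^\delta=1\}.
\]

\begin{de}
Let $q\in\C^\times$ and $(p,\mu)\in\mathsf P$. Put $\B_0=\C$. For $n\ge1$, let $\B_n$ be the space of symmetric meromorphic functions $f$ in variables of weight $n\delta$, homogeneous of degree $0$, such that:
\begin{itemize}
\item[(B1)] the \emph{numerator} $f\pr\theta(z_t/z_s)$ is holomorphic on the torus;
\item[(B2)] the substitution $z_s\mapsto pz_s$ multiplies $f$ by $\mu_{i_s}$;
\item[(B3)] the numerator vanishes on every wheel.
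\end{itemize}
\end{de}

The shuffle product of $f\in\B_m$ and $g\in\B_n$ is
\begin{equation}\label{eq:shuffle}
f*g=\sum_{A\sqcup B}f(z_A)\,g(z_B)\prod_{s\in A,\,t\in B}\zeta_{st},\qquad
\zeta_{st}=\frac{\theta(q^{b_{st}}z_t/z_s)}{\theta(z_t/z_s)},
\end{equation}
where $A$ has weight $m\delta$ and $B$ has weight $n\delta$. It lies in $\B_{m+n}$. Indeed, (B1) is clear. Replacing $z_s$ by $pz_s$ (resp.\ $z_t$ by $pz_t$) multiplies $\zeta_{st}$ by $q^{b_{st}}$ (resp.\ $q^{-b_{st}}$), so (B2) follows from $(\alpha_i,\delta)=0$. A wheel that meets both $A$ and $B$ has $s_k\in A$ and $s_{k+1}\in B$ for some $k$, so (B3) follows from \eqref{eq:cycle}. Thus $\B=\bigoplus\B_n$ is a graded associative algebra.

Here is our main theorem. Its proof occupies Sections \ref{sec:U}--\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $q$ be transcendental, and let $(p,\mu)$ lie outside a certain countable union of proper analytic subsets of $\mathsf P$. Then $\B$ is commutative. It is a polynomial algebra with exactly $e_n$ generators of degree $n$ for every $n\ge1$, where $e_n$ is given by \eqref{eq:en}.
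\end{thm}

\subsection{Unfolded diagrams}\label{subsec:unfold}
A \emph{label} of color $i$ is a pair $\li=(i,k)$ with $1\le k\le D/d_i$. We attach to it the interval $((k-1)d_i,kd_i]$. For labels $\li,\lj$ of colors $i,j$, write $\li\prec\lj$ if the interval of $\li$ lies entirely to the left of that of $\lj$. Write $\li\sim\lj$ if $i\sim j$ and the two intervals meet.

By \eqref{eq:tables}, for $i\sim j$ each label of color $j$ is joined to exactly $-a_{ij}$ labels of color $i$. So paths in the Dynkin diagram lift to the graph of labels. This graph is connected, because a color with $d_i=D$ has only one label. The numbers $a_i^\vee$ form a null vector of its Cartan matrix. It is therefore a simply-laced affine diagram, with null root $\tilde\delta=\sum_\li a_i^\vee\tilde\alpha_\li$. By \eqref{eq:tables}, forgetting labels sends $\tilde\delta$ to $r\delta$.

A \emph{labelling} of variables of weight $nr\delta$ gives each variable a label of its color, so that each label of color $i$ is used $na_i^\vee$ times. We transfer the relations $\prec$ and $\sim$ to the variables. Let $Z_\li$ be the product of the variables with label $\li$. Fix a total order on $I$ and set
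\begin{equation}\label{eq:Pi}
\Pi=\prod_{\substack{s\ne t\\ \text{same label}}}\theta(q_{i_s}^2z_t/z_s)\ \prod_{s\prec t}\zeta_{st}\ \prod_{\substack{s\sim t\\ i_s<i_t}}\frac{(z_t/z_s)^{1/2}}{\theta(z_t/z_s)} .
\end{equation}
A variable of color $i$ is joined to $2na_i^\vee$ others, so only integer powers occur in \eqref{eq:Pi}. Put
\[
\kappa_\li=\sum_{\lj\succ\li}b_{ij}a_j^\vee-\sum_{\lj\prec\li}b_{ij}a_j^\vee .
\]
Let $\vartheta(Z)$ be a holomorphic function on the torus such that, for every $\li$,
\begin{equation}\label{eq:vartheta}
\vartheta|_{Z_\li\mapsto pZ_\li}=\mu_i\,q^{-n\kappa_\li}\,p^{-1}Z_\li^{-2}\prod_{\lj\sim\li}Z_\lj\cdot\vartheta .
\end{equation}
These equations are consistent, since $\mu^\delta=1$ and $\sum_\li a_i^\vee\kappa_\li=0$. Their solutions are the theta functions of level one for the unfolded diagram. They have a basis of theta series depending holomorphically on $(q,p,\mu)$. The dimension of the space of solutions is the determinant of the corresponding finite Cartan matrix.

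\begin{prop}\label{prop:explicit}
The function $f_{n,\vartheta}=\sum_{\mathrm{labellings}}\vartheta(Z)\,\Pi$ belongs to $\B_{nr}$.
\end{prop}
\begin{proof}
Symmetry and (B1) are clear. Let $z_s$ have label $\li$, put $N=na_i^\vee$, and replace $z_s$ by $pz_s$. The three products in \eqref{eq:Pi} are multiplied by
\[
p^{1-N}Z_\li^2z_s^{-2N},\qquad q^{n\kappa_\li},\qquad p^Nz_s^{2N}\prod_{\lj\sim\li}Z_\lj^{-1}.
\]
With \eqref{eq:vartheta} this gives (B2). As a function of a common rescaling of all the variables, $f_{n,\vartheta}$ is then holomorphic and $p$-periodic, hence constant.

Suppose that the numerator of some term does not vanish on a wheel. By \eqref{eq:cycle} we have $s_m\prec\dots\prec s_1$, and neither $s_m\prec s_0$ nor $s_0\prec s_1$ holds. Then $m$ distinct labels of color $i$ are joined to the label of $s_0$. There are only $m-1$ such labels, so (B3) holds.
\end{proof}

The parameters allowed in Theorem \ref{thm:main} are dense. By continuity we obtain:

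\begin{coro}\label{cor:explicit}
For all $q\in\C^\times$ and $(p,\mu)\in\mathsf P$, the elements $f_{n,\vartheta}$ commute with one another.
\end{coro}

\section{Nonlocal integrals of motion}\label{sec:IM}
In this section we turn the elements of $\B$ into operators. We assume here that $\g$ is not of type $A_\ell^{(1)}$, the case treated in \cite{FKSW,KS}. The Dynkin diagram is then a tree, so we can choose $o:I\to\{0,1\}$ with $o(i)\ne o(j)$ for $i\sim j$. We also assume that $|q|<1$ and $|p|<|q|^{2D}$, and we fix a square root of $p$.

\subsection{Screening currents}
Consider the Fock space $\C[s_{i,-n}\mid i\in I,\,n>0]$ and the currents
\[
S_i(y)=\exp\Big(\sum_{n>0}s_{i,-n}y^n\Big)\exp\Big(\sum_{n>0}s_{i,n}y^{-n}\Big).
\]
The scalars $[s_{i,n},s_{j,-n}]$ are fixed by requiring $S_i(y)S_j(y')=C_{ij}(y'/y)\no{S_i(y)S_j(y')}$, where
\[
C_{ii}(x)=(1-x)\frac{(pq_i^{-2}x)_\infty}{(q_i^2x)_\infty},\qquad
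C_{ij}(x)=\frac{(p^{1/2}q^{-b_{ij}}x)_\infty}{(p^{1/2}q^{b_{ij}}x)_\infty}\quad(i\ne j).
\]
These are the oscillator parts of the screening currents $S_i^-$ of \cite{FR}, with $p=t^2$, formed with the affine Cartan matrix. Put
\[
\rho_{ii}(x)=\frac{(x)_\infty}{(q_i^2x)_\infty},\qquad
\rho_{ij}(x)=\frac{(p^{1/2}x)_\infty}{(p^{1/2}q^{b_{ij}}x)_\infty}\quad(i\ne j).
\]
For $f\in\B_n$, substitute $z_s=p^{o(i_s)/2}y_s$ and define
\begin{equation}\label{eq:G}
G(f)=\frac1{\prod_i(na_i)!}\oint_{|y_s|=1}f(z)\prod_{s\ne t}\rho_{i_si_t}(y_t/y_s)\ \no{\prod_sS_{i_s}(y_s)}\ \prod_s\frac{dy_s}{2\pi\sqrt{-1}\,y_s}.
\end{equation}
The integrand is regular on the contour, and $G(f)$ preserves the grading of the Fock space.

\subsection{Commutativity}

\begin{thm}\label{thm:IM}
The operators $G(f_{n,\vartheta})$ commute with one another. For generic parameters as in Theorem \ref{thm:main}, all the operators $G(f)$, $f\in\B$, commute. If moreover the matrices $([s_{i,k},s_{j,-k}])_{i,j}$ are invertible for all $k>0$, which also holds generically, then $G$ is injective on each $\B_n$.
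\end{thm}
\begin{proof}
Put $x=y_t/y_s$. The definitions give
\[
\rho_{i_si_t}(x)\,\rho_{i_si_t}(1/x)\,\zeta_{ts}=c_{st}\,C_{i_si_t}(x),
\]
where $c_{st}=q^{b_{st}}$ if $o(i_s)=0$ and $o(i_t)=1$, and $c_{st}=1$ otherwise. The power series $C_{ij}$ converge on the unit circle. So for $f\in\B_m$ and $g\in\B_n$ we may write $G(f)G(g)$ as a single integral and symmetrize it. This gives
\[
G(f)G(g)=c^{-mn}\,G(g*f),\qquad c=\prod_{o(i)=0,\ o(j)=1}q^{b_{ij}a_ia_j}.
\]
The first two assertions now follow from Corollary \ref{cor:explicit} and Theorem \ref{thm:main}.

The matrices in the statement become diagonal and invertible as $p\to0$, so they are generically invertible. When they are invertible, the matrix coefficients of $\no{\prod S_{i_s}(y_s)}$ span all symmetric Laurent polynomials. Then $G(f)=0$ forces the scalar factor of the integrand to vanish.
\end{proof}

Now let $\g$ be simply-laced. Then there is only one labelling, and $\kappa_\li=0$. Put $Y_i=\prod_{i_s=i}y_s$. The square roots in \eqref{eq:Pi} contribute a constant times $\prod_iY_i^{(2o(i)-1)na_i}$. The product of this monomial with $\vartheta(Z)$ is again a solution of \eqref{eq:vartheta}, now in the variables $Y_i$, and every solution arises in this way. Hence the operators $G(f_{n,\vartheta})$ are exactly the integrals
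\begin{equation}\label{eq:JK}
\oint\vartheta(Y)\,
\frac{\prod_{s\ne t,\ i_s=i_t}(y_t/y_s)_\infty(pq^{-2}y_t/y_s)_\infty}{\prod_{i_s\sim i_t}(p^{1/2}q^{-1}y_t/y_s)_\infty}\
\no{\prod_sS_{i_s}(y_s)}\ \prod_s\frac{dy_s}{y_s},
\end{equation}
with products over ordered pairs. These are the nonlocal integrals of motion of \cite{FKSW,JK}, written in multiplicative notation. The zero modes of the screening currents act by scalars on a Fock space, and here they enter through $\mu$.

\begin{coro}\label{cor:JK}
In types $E_6$, $E_7$ and $E_8$, the integrals \eqref{eq:JK}, for all $n\ge1$ and all solutions $\vartheta$ of \eqref{eq:vartheta}, commute with one another.
\end{coro}

\section{Quantum toroidal algebras}\label{sec:U}
In this section we recall the algebra $U$ and its description by normal ordered products. From now on $q$ is transcendental and $\K=\mathbb Q(q)$.

\subsection{Normal ordered products}
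Let $U$ be the $\K$-algebra generated by the coefficients of $x_i(z)=\sum_{k\in\Z}x_{i,k}z^{-k}$, $i\in I$, subject to
\begin{gather}
\begin{aligned}
(z-q^{b_{ij}}w)x_i(z)x_j(w)&=(q^{b_{ij}}z-w)x_j(w)x_i(z)&&\text{if } b_{ij}\ne0,\\
x_i(z)x_j(w)&=x_j(w)x_i(z)&&\text{if } b_{ij}=0,
\end{aligned}\label{eq:quad}\\
\operatorname*{Sym}_{z_1,\dots,z_m}\sum_{k=0}^m(-1)^k\binom mk_{q_i}x_i(z_1)\cdots x_i(z_k)\,x_j(w)\,x_i(z_{k+1})\cdots x_i(z_m)=0,\label{eq:serre}
\end{gather}
where $i\sim j$ and $m=1-a_{ij}$ in \eqref{eq:serre}. We give $x_{i,k}$ the \emph{degree} $(\alpha_i,k)$. In a degree $\gamma=(\beta,d)$, we call $\beta$ the \emph{weight}.

Let $\mathcal V$ be the space of symmetric rational functions $h$ whose numerator $h\pr(1-z_t/z_s)$ is a Laurent polynomial. Let $\CS\subset\mathcal V$ consist of those whose numerator vanishes on every wheel. It is an algebra under \eqref{eq:shuffle}, with $\zeta_{st}$ replaced by
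\[
\zeta^0_{st}=\frac{z_s-q^{b_{st}}z_t}{z_s-z_t}.
\]
Each $h\in\mathcal V$ defines a linear form on the algebra with the relations \eqref{eq:quad} alone:
\begin{equation}\label{eq:pair}
\langle x_{i_1}(z_1)\cdots x_{i_N}(z_N),h\rangle=\frac{h(z_1,\dots,z_N)}{\prod_{s<t}\zeta^0_{st}},
\end{equation}
expanded in powers of $z_t/z_s$ for $s<t$. A function of homogeneous degree $-d$ pairs only with elements of degree $(\beta,d)$.

Call a linear form on $U_{(\beta,d)}$ \emph{restricted} if it vanishes on $x_{i_1,k_1}\cdots x_{i_N,k_N}$ whenever some partial sum $k_1+\dots+k_s$ is less than a fixed constant. The following is the criterion of \cite[\S5]{CJKT}, stated for linear forms.

\begin{prop}\label{prop:criterion}
The restricted linear forms on $U_{(\beta,d)}$ are exactly the forms $\langle\,\cdot\,,h\rangle$ with $h\in\CS$ of weight $\beta$ and homogeneous degree $-d$.
\end{prop}
\begin{proof}
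Consider the normal ordered product
\[
\pr(z_s-q^{b_{st}}z_t)\cdot x_{i_1}(z_1)\cdots x_{i_N}(z_N).
\]
By \eqref{eq:quad}, reordering the currents changes it only by a sign. Apply a restricted form to it. The exponent of the first variable is bounded above, and that of the last variable is bounded below. Since any variable may be put first or last, the result is a Laurent polynomial. Dividing it by $\pr(z_s-z_t)$ gives $h\in\mathcal V$, and the form is \eqref{eq:pair}. Conversely, every form \eqref{eq:pair} is restricted.

By \cite[\S5.3]{CJKT}, the relation \eqref{eq:serre} is equivalent to the vanishing of the normal ordered product on the corresponding wheel. The underlying identity of formal series \cite{DJ} has coefficients in $\Z[q^{\pm1}]$: the Serre sum is a unit times the normal ordered product times a sum of delta functions supported on the wheels. Further currents on the left or right only contribute invertible series that are symmetric in $z_1,\dots,z_m$. So \eqref{eq:pair} descends to $U$ if and only if $h\in\CS$.
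\end{proof}

We use two more known results. The first is due to Negu\c t. It is proved in \cite{N2} in the simply-laced case, and in \cite{N3} whenever $b_{ij}\in\{0,-\max(d_i,d_j)\}$ for all $i\ne j$. The latter condition holds by \eqref{eq:tables}.

\begin{thm}[\cite{N2,N3}]\label{thm:negut}
The assignment $x_{i,k}\mapsto z^{-k}$, with $z$ of color $i$, defines an algebra isomorphism $U\to\CS$. The resulting bilinear form $\langle\,\cdot\,,\cdot\,\rangle$ on $U$ is nondegenerate.
\end{thm}

From now on we identify $U$ with $\CS$. The second result is the Drinfeld type presentation of toroidal Lie algebras. See \cite{MRY} for untwisted types, and \cite[\S\S7.1, 7.3]{CJKT} in general.

\begin{thm}[\cite{MRY,CJKT}]\label{thm:classical}
Let $\mathfrak t$ be the Lie algebra generated by the coefficients of currents $X_i(z)$, with the relations $(z-w)[X_i(z),X_j(w)]=0$ for $b_{ij}\ne0$ and
\[
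[X_i(z_1),\dots,[X_i(z_{1-a_{ij}}),X_j(w)]\dots]=0\qquad\text{for } i\ne j.
\]
Then $\mathfrak t$ is the positive part of the toroidal Lie algebra of $\g$. In particular, $\dim\mathfrak t_{(n\delta,0)}=e_n$ for $n\ge1$.
\end{thm}

\subsection{The Drinfeld coproduct}
Put $g_{st}(x)=(q^{b_{st}}-x)/(1-q^{b_{st}}x)\in\K[[x]]$. Drinfeld's coproduct, with the Cartan currents removed, is
\begin{equation}\label{eq:coproduct}
\Delta\big(x_{i_1}(z_1)\cdots x_{i_N}(z_N)\big)=\sum_{A\sqcup B}\ \prod_{\substack{s\in A,\ t\in B\\ t<s}}g_{st}(z_s/z_t)\ \prod_{s\in A}x_{i_s}(z_s)\otimes\prod_{t\in B}x_{i_t}(z_t),
\end{equation}
with the currents in their original order. In terms of functions, $\Delta h$ is the sum, over all weights of $A$, of the expansions of
\begin{equation}\label{eq:coproduct2}
h(z_A,z_B)\Big/\prod_{s\in A,\,t\in B}\zeta^0_{st}\qquad\text{as } z_A\to\infty .
\end{equation}
In particular, $\Delta$ is well defined on $U$. Let $\Delta_\gamma x$ be the component of $\Delta x$ whose left factor has degree $\gamma$. We say that $\gamma$ \emph{occurs} in $x$ if $\Delta_\gamma x\ne0$. The following properties are read off from these formulas.
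\begin{itemize}
\item[(D1)] The integers $d$ such that some $(\beta,d)$ occurs in $x$ are bounded below.
\item[(D2)] $(\Delta_{\gamma'}\otimes1)\Delta_{\gamma'+\gamma''}=(1\otimes\Delta_{\gamma''})\Delta_{\gamma'}$.
\item[(D3)] Homogeneous terms $x'\otimes x''$ of $\Delta x$ and $y'\otimes y''$ of $\Delta y$ contribute to $\Delta(xy)$ the term $q^{(\mathrm{wt}\,x'',\,\mathrm{wt}\,y')}x'y'\otimes x''y''$. They also contribute terms whose left factors have the same weight and larger $d$.
\item[(D4)] $\langle x,yz\rangle=\langle\Delta x,y\otimes z\rangle$.
\end{itemize}
Moreover, the form on $U$ is symmetric. Indeed, the pairing of $\prod_sx_{i_s,k_s}$ with $\prod_sx_{j_s,l_s}$ is the sum, over the permutations $\sigma$ with $j_{\sigma(s)}=i_s$, of the constant terms of
\[
\prod_sz_s^{k_s-l_{\sigma(s)}}\prod_{s<t,\ \sigma(s)>\sigma(t)}g_{st}(z_t/z_s).
\]
Exchanging the two words amounts to inverting $\sigma$ and the variables.

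\section{The semistable bialgebra}\label{sec:H}
In this section we construct the bialgebra $H$ and show that it is commutative and cocommutative.

Fix $n_0\ge1$. From now on we consider only weights $0\le\beta\le n_0\delta$, and all algebras are truncated accordingly. Choose a homomorphism $\lambda:Q\to\Z$ that vanishes, in this range, exactly on the multiples of $\delta$. Choose an integer $M$ larger than all the values $|\lambda(\beta)|$ in this range, and put
\[
\omega(\beta,d)=Md+\lambda(\beta).
\]
Then $\omega(\gamma)=0$ if and only if $\gamma=(m\delta,0)$ for some $m$. If $d\neq0$, then $\omega(\beta,d)$ has the sign of $d$.

\subsection{A factorization of $U$}
Let $U^{\ge}$ be the span of the homogeneous $x$ such that $\omega(\gamma)\ge0$ for every $\gamma$ occurring in $x$. Let $U^<$ be the span of the homogeneous $x$ such that $\omega(\gamma)>\omega(\deg x)$ for every $\gamma\ne\deg x$ occurring in $x$. By (D3), both are subalgebras. Homogeneous elements of $U^\ge$ have $\omega\ge0$, and nonscalar homogeneous elements of $U^<$ have $\omega<0$. Let $\mathbf f$ be the subalgebra generated by the $x_{i,0}$.

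\begin{lem}\label{lem:HN}
Multiplication gives bijections $U^<\otimes U^\ge\to U$ and $(\mathbf f\cap U^<)\otimes(\mathbf f\cap U^\ge)\to\mathbf f$.
\end{lem}
\begin{proof}
Compare degrees first by $\omega$ and then by the height of the weight. Let $y\in U^<$ have degree $\gamma$, and let $z\in U^\ge$. By (D3) we have $\Delta_\gamma(yz)=y\otimes z$, and every other degree occurring in $yz$ is strictly larger than $\gamma$. This proves injectivity.

Let $x\ne0$ be homogeneous. By (D1) there is a smallest degree $\gamma$ occurring in $x$, and it is at most $0$. By (D2) and minimality, $\Delta_\gamma x\in U^<\otimes U^\ge$. Subtract from $x$ the image of $\Delta_\gamma x$ under multiplication. This removes $\gamma$ and introduces only larger degrees. After finitely many steps the smallest degree is $0$, and what remains lies in $U^\ge$. This proves surjectivity.

If $x\in\mathbf f$, then all degrees occurring in $x$ have $d\ge0$, and the components with $d=0$ lie in $\mathbf f\otimes\mathbf f$. So the procedure stays inside $\mathbf f$.
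\end{proof}

\begin{de}
Put $H_n=U^\ge\cap U_{(n\delta,0)}$, $H=\bigoplus_nH_n$ and $\Delta_0=\sum_m\Delta_{(m\delta,0)}$.
\end{de}

By (D2), $\Delta_0$ maps $H$ to $H\otimes H$. By (D3) and $(\delta,\delta)=0$, it is an algebra homomorphism. So $H$ is a connected graded bialgebra. By (D4), $H_n$ is orthogonal to every product $yz$ with $y\in U^<$ of nonzero weight. Lemma \ref{lem:HN} and Theorem \ref{thm:negut} then show that the form is nondegenerate on $H$. Let $P_n\subset H_n$ be the space of primitive elements.

\begin{thm}\label{thm:H}
We have $\dim P_n=e_n$, and $H$ is the symmetric algebra of $\bigoplus_nP_n$.
\end{thm}

We prove this after three lemmas. We use the standard fact that a connected graded bialgebra in characteristic $0$ contains the enveloping algebra of its Lie algebra of primitive elements \cite{MM}.

\subsection{Three lemmas}

\begin{lem}\label{lem:upper}
The Hilbert series of $H$ is bounded coefficientwise by $\prod_{n\ge1}(1-u^n)^{-e_n}$.
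\end{lem}
\begin{proof}
Let $R$ be the localization of $\mathbb Q[q]$ at $q=1$, and let $U_R$ be the $R$-subalgebra of $U$ generated by the $x_{i,k}$. Taking numerators embeds $U_R$ in a free $R$-module, so $U_R$ is free. The maps $\Delta_\gamma$ are defined over $R$. By \eqref{eq:coproduct}, they make $\bar U=U_R/(q-1)U_R$ a bialgebra in which the generators are primitive. Hence $\bar U$ is the enveloping algebra of the Lie algebra $\bar{\mathfrak t}$ that they generate.

At $q=1$, the relation \eqref{eq:quad} says that $[x_{i,k},x_{i,l}]$ depends only on $k+l$. By antisymmetry this bracket is zero, so the symmetrization in \eqref{eq:serre} can be dropped. Thus $\bar{\mathfrak t}$ is a quotient of the Lie algebra $\mathfrak t$ of Theorem \ref{thm:classical}.

The module $H_n\cap U_R$ is saturated in $U_R$. So it reduces to a subspace of $\bar U$ of dimension $\dim H_n$. Only degrees with $\omega\ge0$ occur in the elements of this subspace. Since $\bar U$ is cocommutative and the total degree has $\omega=0$, only degrees with $\omega=0$ occur. As a graded coalgebra, $\bar U$ is the symmetric algebra of $\bar{\mathfrak t}$. The subspace therefore lies in the symmetric algebra of $\bigoplus_m\bar{\mathfrak t}_{(m\delta,0)}$, and Theorem \ref{thm:classical} gives the bound.
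\end{proof}

\begin{lem}\label{lem:horizontal}
We have $\dim(P_n\cap\mathbf f)=\dim\g_{n\delta}$, and $\langle x,x\rangle\ne0$ for every nonzero homogeneous $x\in\mathbf f$.
\end{lem}
\begin{proof}
The $x_{i,0}$ satisfy the quantum Serre relations. On $\mathbf f$, the $d=0$ part of $\Delta$ is Lusztig's coproduct, and the form is Lusztig's form, up to a scalar on each weight space. So $\mathbf f$ is Lusztig's algebra. It has character $\prod_{\alpha>0}(1-e^\alpha)^{-\dim\g_\alpha}$ and an almost orthonormal basis \cite[Theorems 33.1.3 and 14.2.3]{L}. The latter fact gives the second assertion.

Lemma \ref{lem:HN} writes this character as a product of two series. The logarithm of one is supported on $\lambda<0$, and that of the other on $\lambda\ge0$. Such a factorization is unique. Hence the sub-bialgebra $H\cap\mathbf f$ has Hilbert series $\prod_n(1-u^n)^{-\dim\g_{n\delta}}$.

In $H\cap\mathbf f$, the primitive elements form the orthogonal complement of the decomposable ones, by (D4). There are no isotropic vectors, so $H\cap\mathbf f$ is generated by its primitive elements. It is thus their enveloping algebra, and the PBW theorem gives the first assertion.
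\end{proof}

\begin{lem}\label{lem:extra}
For each $n\ge1$ there is a nonzero element of $P_{nr}$ that is orthogonal to $\mathbf f$.
\end{lem}
\begin{proof}
Let $E_n=\sum_{\mathrm{labellings}}\Pi|_{p=0}$, a function in variables of weight $nr\delta$. It is homogeneous of degree $0$. The wheel argument of Proposition \ref{prop:explicit} shows that $E_n\in\CS$.

Fix a labelling and a subset $A$ of the variables, with complement $B$. Let $\tilde\beta$ be the weight of $A$ in the unfolded root lattice. As $z_A\to\infty$, a pair $s\in A$, $t\in B$ contributes order $1$ if the labels are equal, order $-1/2$ if they are joined, and order $0$ otherwise. The total order of growth is
\[
\tfrac12(\tilde\beta,n\tilde\delta-\tilde\beta)=-\tfrac12(\tilde\beta,\tilde\beta).
\]
This is negative unless $\tilde\beta=m\tilde\delta$ for some $m$. In that case the factors joining $A$ to $B$ tend to $c^{m(n-m)}$, where $c$ is a fixed power of $q$ up to sign. By \eqref{eq:coproduct2}, every degree occurring in $E_n$ either has $d>0$ or has the form $(mr\delta,0)$. Thus $E_n\in H$, and
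\[
\Delta_0E_n=\sum_mc^{m(n-m)}E_m\otimes E_{n-m}.
\]
The series $\sum_nc^{-\binom n2}E_nu^n$ is therefore group-like, and the coefficients $K_n$ of its logarithm are primitive. By (D3), no degree $(\alpha_i,0)$ occurs in $K_n$. So $K_n$ is orthogonal to $\mathbf f$, by (D4).

It remains to see that $K_n\ne0$. Arrange the variables of color $i$ in $a_i^\vee$ strings $w,q_i^2w,q_i^4w,\dots$ of length $nD/d_i$, with independent $w$'s. No denominator vanishes at such a point. A term of $E_{n_1}*\dots*E_{n_k}$ assigns to each variable the index of a factor and a label. The term vanishes unless these pairs increase strictly, in lexicographic order, along each string. Since there are only $D/d_i$ labels of color $i$, this forces $k=n$. For $k=n$ exactly one term survives, and it is nonzero. The coefficient of $E_1^{*n}$ in $K_n$ is $(-1)^{n-1}/n$, so $K_n\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}
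By Lemma \ref{lem:horizontal}, the element given by Lemma \ref{lem:extra} does not lie in $\mathbf f$. Hence $\dim P_n\ge e_n$. The algebra $H$ contains the enveloping algebra of $\bigoplus P_n$. By the PBW theorem and Lemma \ref{lem:upper}, it equals this enveloping algebra, and $\dim P_n=e_n$.

The commutator of two primitive elements is primitive, so it is orthogonal to all decomposable elements. It is also decomposable, so it is orthogonal to all primitive elements. It is thus orthogonal to $H$, and hence zero. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first work with formal parameters. Let $\nu=(\nu_i)$ be the coordinates on the torus $\{\nu^\delta=1\}$, and let $\mathbb L$ be its field of complex rational functions. Put $\CO=\mathbb L[[\epsilon]]$, $\F=\mathbb L((\epsilon))$ and
\begin{equation}\label{eq:subst}
p=\epsilon^M,\qquad \mu_i=\nu_i\,\epsilon^{\lambda(\alpha_i)}.
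\end{equation}
Condition (B2) is a recursion for the Laurent coefficients of the numerator. Its solutions of degree $0$ have a finite basis of theta series, whose coefficients are monomials in $p$ and $\mu$ up to sign. These series converge everywhere, both over $\C$ and over $\F$. So the algebra $\B(\F)$ is defined as in Section \ref{sec:B}. Its numerators are Laurent series in $\epsilon$ whose coefficients are Laurent polynomials in $z$.

\subsection{Twisted traces}
For $y\in U$ of degree $(\beta,d)$, put
\[
\chi(y)=\mu^{-\beta}p^{-d}=\nu^{-\beta}\epsilon^{-\omega(\beta,d)}.
\]

\begin{de}
A \emph{twisted trace} of weight $n\delta$ is a $\K$-linear map $\tau:U_{(n\delta,0)}\to\F$, with image in $\epsilon^{-k}\CO$ for some $k$, such that
\[
\tau(yw)=\chi(y)\,\tau(wy)
\]
for all homogeneous $y,w$ of total degree $(n\delta,0)$.
\end{de}

For $f\in\B_n(\F)$, put
\[
\tilde f=f\prod_{s\ne t}\frac{(pz_t/z_s)_\infty}{(pq^{b_{st}}z_t/z_s)_\infty}.
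\]
By (B1) and (B3), this is a Laurent series in $\epsilon$ with coefficients in $\CS\otimes\mathbb L$. So we may define $\tau_f=\langle\,\cdot\,,\tilde f\rangle$.

\begin{prop}\label{prop:traces}
The map $f\mapsto\tau_f$ is a bijection from $\B_n(\F)$ onto the space of twisted traces of weight $n\delta$.
\end{prop}
\begin{proof}
Let $F$ be the numerator of $f$, and let $W=\tau_f(x_{i_1}(z_1)\cdots x_{i_N}(z_N))$. By \eqref{eq:pair},
\begin{equation}\label{eq:W}
F=\Omega\,W,\qquad \Omega=\pr(q^{b_{st}}z_t/z_s)_\infty\,(pq^{b_{st}}z_s/z_t)_\infty .
\end{equation}
In particular, the map is injective. Consider the \emph{rotation} that replaces the ordered family $(z_1,\dots,z_N)$ by $(z_2,\dots,z_N,pz_1)$, with the colors moved along. It preserves $\Omega$ and $\pr\theta(z_t/z_s)$. So, for symmetric $f$, condition (B2) says that rotation multiplies $F$ by $\mu_{i_1}$. Likewise, the twisted trace property for $y=x_{i_1,k}$, for all $k$, says that rotation multiplies $W$ by $\mu_{i_1}$. The property for generators implies it for all $y$.

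The series $W$ is the Laurent expansion of $F/\Omega$ in the $\epsilon$-adic region $|z_1|>\dots>|z_N|>|pz_1|$. Rotation preserves these inequalities. Hence $\tau_f$ is a twisted trace.

Conversely, let $\tau$ be a twisted trace. We may assume that its values lie in $\CO$. Then $\tau(yw)\in\epsilon^{-\omega(\deg y)}\CO$. So the coefficient of each power of $\epsilon$ in $\tau$ is a restricted linear form. By Proposition \ref{prop:criterion}, $\tau=\langle\,\cdot\,,h\rangle$, where $h$ is a power series in $\epsilon$ with coefficients in $\CS\otimes\mathbb L$.

Define $f$ by $\tilde f=h$. It is symmetric, its numerator vanishes on wheels, and \eqref{eq:W} holds. The coefficients of $W$ are bounded and those of $\Omega$ tend to $0$. So each coefficient of $\Omega W$ is a convergent sum, to which rotation can be applied term by term. This gives (B2), and hence $f\in\B_n(\F)$.
\end{proof}

\subsection{Restriction to $H$}

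\begin{prop}\label{prop:restrict}
Every linear map $\psi:H_n\to\F$ extends uniquely to a twisted trace.
\end{prop}
\begin{proof}
Since $H_n$ is finite dimensional, we may assume that $\psi$ takes values in $\CO$. All elements below are homogeneous. A twisted trace extending $\psi$ satisfies
\begin{equation}\label{eq:recursion}
\tau|_{H_n}=\psi,\qquad \tau(yz)=\chi(y)\,\tau(zy)\quad(y\in U^<,\ z\in U^\ge).
\end{equation}
Here $\chi(y)\in\epsilon\CO$ unless $y$ is a scalar. By Lemma \ref{lem:HN}, these equations determine $\tau$ successively modulo each power of $\epsilon$. So they have a unique bounded solution, and its values lie in $\CO$.

Put $\partial(y,w)=\tau(yw)-\chi(y)\tau(wy)$. We must show that $\partial=0$. Directly from the definition,
\begin{equation}\label{eq:cocycle}
\begin{aligned}
\partial(y_1y_2,w)&=\partial(y_1,y_2w)+\chi(y_1)\,\partial(y_2,wy_1),\\
\partial(y,w)&=-\chi(y)\,\partial(w,y).
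\end{aligned}
\end{equation}
By Lemma \ref{lem:HN}, in each of the next two steps it suffices to take $w=y_1z_1$ with $y_1\in U^<$ and $z_1\in U^\ge$.

First let $y\in U^<$ be nonscalar. All values $\partial(y',\cdot)$ with $y'\in U^<$ lie in $\CO$. By \eqref{eq:recursion}, $\partial(yy_1,z_1)=0$. So \eqref{eq:cocycle} gives
\[
\partial(y,w)=-\chi(y)\,\partial(y_1,z_1y).
\]
By induction, these values are divisible by every power of $\epsilon$. Hence $\partial(y,\cdot)=0$ for all $y\in U^<$.

Next let $z\in U^\ge$. Then $\chi(w)=\chi(z)^{-1}\in\CO$, so $\partial(w,z)\in\CO$. By the first step and \eqref{eq:cocycle},
\[
\partial(w,z)=\chi(y_1)\,\partial(z_1,zy_1)=-\chi(w)\,\partial(zy_1,z_1).
\]
Suppose that all values $\partial(\cdot,z')$ with $z'\in U^\ge$ are divisible by $\epsilon^k$. We claim that $\partial(w,z)$ is divisible by $\epsilon^{k+1}$. There are three cases.
\begin{itemize}
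\item If $\omega(\deg z)>0$, then $\chi(w)\in\epsilon\CO$, and the claim follows.
\item If $\omega(\deg z)=0$ and $y_1$ is nonscalar, then $\omega(\deg z_1)>0$. The first case applies to $\partial(zy_1,z_1)$.
\item If $\omega(\deg z)=0$ and $y_1$ is a scalar, then $w,z\in H$. Here $\partial(w,z)=0$, because $H$ is commutative by Theorem \ref{thm:H}.
\end{itemize}
Hence $\partial(\cdot,z)=0$ for all $z\in U^\ge$. Since $U=U^<U^\ge$, the identities \eqref{eq:cocycle} give $\partial=0$.
\end{proof}

\begin{prop}\label{prop:hom}
For $f\in\B_m(\F)$, $g\in\B_n(\F)$ and $x\in H_{m+n}$, we have
\[
\tau_{f*g}(x)=(\tau_f\otimes\tau_g)(\Delta_0x).
\]
\end{prop}
\begin{proof}
From \eqref{eq:shuffle},
\[
\widetilde{f*g}=\sum_{A\sqcup B}\tilde f(z_A)\,\tilde g(z_B)\prod_{s\in A,\,t\in B}\zeta^0_{st}\,\frac{(pq^{-b_{st}}z_s/z_t)_\infty}{(pq^{b_{st}}z_s/z_t)_\infty}.
\]
The product of the last fractions expands $\epsilon$-adically as $1+\sum_k\varphi_k(z_A)\varphi'_k(z_B)$. Here $\varphi_k$ and $\varphi_k'$ are symmetric Laurent polynomials, and $\varphi_k$ is homogeneous of positive degree. By (D4),
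\[
\tau_{f*g}(x)=\langle\Delta x,\tilde f\otimes\tilde g\rangle+\sum_k\langle\Delta x,\varphi_k\tilde f\otimes\varphi'_k\tilde g\rangle .
\]
The function $\varphi_k\tilde f$ pairs only with elements of degree $(m\delta,d)$ with $d<0$. No such degree occurs in $x\in H$. So only the first term remains.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}:}
By Propositions \ref{prop:traces}, \ref{prop:restrict} and \ref{prop:hom}, the map $f\mapsto\tau_f|_H$ identifies $\B(\F)$, in degrees at most $n_0$, with the graded dual of the coalgebra $H$ over $\F$. By Theorem \ref{thm:H}, this dual is a polynomial algebra with $e_n$ generators of degree $n$.

It remains to pass to complex parameters. Consider the holomorphic functions of $(\epsilon,\nu)$, $0<|\epsilon|<1$, whose Laurent expansions in $\epsilon$ have finitely many negative powers and have coefficients regular on the torus. Let $\mathbb M\subset\F$ be the field of fractions of this ring. In the bases of theta series, symmetry and (B3) are linear equations with coefficients in this ring. The shuffle product of numerators also has its coefficients in this ring. So $\B(\F)$ is obtained by extension of scalars from an algebra $\B(\mathbb M)$.

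In degrees at most $n_0$, the algebra $\B(\mathbb M)$ is then also commutative and freely generated by $e_n$ elements of each degree $n$. Outside a proper analytic subset, the linear equations have their generic rank, and the monomials in the generators specialize to a basis. The map \eqref{eq:subst} is a finite covering of $\mathsf P$. Hence the assertion holds in degrees at most $n_0$ outside a proper analytic subset of $\mathsf P$. Since $n_0$ was arbitrary, the theorem follows. \qed

\end{document}
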